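\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\flood}{flood}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Exp}{Exp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}

\title{Flooding in Weighted Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a sparse random graph with given degrees, all at least three, whose edges carry independent exponential delays. Amini, Draief and Lelarge found the constants in the logarithmic growth of its weighted flooding time and weighted diameter. We give a short proof of their theorem. The upper and the lower bound rest on the same drift computation, which replaces the couplings, the tree excess estimates and the division into growth phases of the earlier proofs.

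The argument gives the asymptotics for every degree sequence allowed by the original hypotheses. It also shows that those hypotheses need one addition: the original constants are correct if and only if the second moment of the degrees converges to that of their limiting distribution.
\end{abstract}

\section{Introduction}

A simple way to deliver a message to a whole network is to let every informed node relay it on all of its links. If each link imposes a random delay, the message reaches a node at a time equal to the first-passage percolation distance from the source. Two quantities then measure the performance of the network. The \emph{flooding time} is the time until everyone is informed from a typical source, and the \emph{weighted diameter} is the same time from the worst source. Sparse random graphs with prescribed degrees, which are common models of peer-to-peer networks, are a natural setting in which to compute them.

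For the complete graph with exponential delays, Janson \cite{Jan99} showed that the typical distance, the flooding time and the diameter are asymptotically one, two and three times $\log n/n$. In sparse random graphs, typical distances were analyzed by Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10,BHH17}. Ding, Kim, Lubetzky and Peres \cite{DKLP} obtained the weighted diameter of random regular graphs, and Amini, Draief and Lelarge \cite{ADL} obtained the flooding time and the diameter for general degrees that are at least three. Their theorem is the subject of this paper. It was later extended to smaller degrees by Amini and Lelarge \cite{AL}, and to weights with exponential tails by Mountford and Saliba \cite{MS}. We do not treat these two extensions.

The proofs in \cite{DKLP,ADL,AL,MS} grow a ball around each vertex until its size is a little above $\sqrt n$, when any two balls meet. The hard part is to control the time this takes, up to events of probability $o(1/n)$. To this end the growth is cut into phases at a polylogarithmic size, and the first phase is split into cases according to the cycles found. In \cite{ADL} one also needs a two-sided coupling of the degrees with i.i.d.\ sequences, large deviation bounds for their sums and for the tree excess, and a separate multiple integral estimate for the lower bound.

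We keep the growing balls and replace all of this analysis by one computation. If $A_t$ counts the half-edges along which a ball is growing, then $z(t)^{A_t}$ is nearly a martingale for a suitable deterministic function $z(t)$. Running $z$ slightly slower gives the upper bound, and running it slightly faster gives the lower bound. Cycles appear as one error term in the drift. The flooding time and the diameter are then bounded below by lengthening the edges at one or two random vertices, which hardly changes the law of the weights.

Several ingredients are borrowed. The meeting of large balls, the role of vertices with only long edges, and the variance bound for their number come from \cite{DKLP,ADL}; see also \cite{Jan99}. Revealing an edge only when it has been traversed is standard, see for instance \cite{DH,ADJ}, and so is comparing a planted law with the original one through its density. For a Markov branching process, the martingale $z(t)^{A_t}$ is a restatement of the classical backward equation for the generating function \cite[Chapter III]{AN}. Our contribution is to use it directly on the finite graph, where it turns out to be accurate enough for both bounds.

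Section~\ref{se:results} describes the model and states the results, including a necessary correction to the hypotheses of \cite{ADL}. Section~\ref{se:broadcast} recalls the application to asynchronous broadcast. Section~\ref{se:proof} contains the drift computation and derives the theorems from three propositions, which are proved in the Appendix.

\section{Models and Results}\label{se:results}

Let $G=(V,E)$ be a graph with positive edge weights $w=(w_e)_{e\in E}$. We write $\dist_w(a,b)$ for the least total weight of a path from $a$ to $b$, and set it to $\infty$ if there is no such path. Then
\[
\diam_w(G)=\max_{a,b\in V}\dist_w(a,b),\qquad
\flood_w(G)=\max_{b\in V}\dist_w(a,b),
\]
where in the second formula $a$ is an independent uniform vertex. Throughout, the weights are i.i.d.\ $\Exp(1)$, with $\Exp(r)$ denoting the exponential law of rate $r$. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n=|V|\to\infty$.

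\subsection{Configuration model.}\label{se:conf}

For each $n$, let $(d_v)_1^n$ be a degree sequence with even sum $m$. Attach $d_v$ half-edges to vertex $v$ and match the $m$ half-edges uniformly at random. This gives a multigraph $G_n^*$. Conditioned on being simple, it is a uniform simple graph with these degrees, which we call $G_n$. We work under the hypotheses of \cite{ADL}, writing $n_r$ for the number of vertices of degree $r$.

\begin{condition}\label{cond}
For some probability distribution $(p_r)_{r\ge0}$,
\begin{itemize}
\item[(i)] $n_r/n\to p_r$ for each $r$;
\item[(ii)] $\lambda:=\sum_r rp_r\in(0,\infty)$;
\item[(iii)] $\sum_v d_v^2=O(n)$;
\item[(iv)] $\Delta_n:=\max_v d_v=O(n^{1/2-\tau})$ for some $\tau>0$;
\item[(v)] $\min_v d_v=\dmin\ge3$ does not depend on $n$, and $p_{\dmin}>0$.
\end{itemize}
\end{condition}

By (i) and (iii), $m/n\to\lambda$. The mean forward degrees of the sequence and of its limiting distribution are
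\[
\nu_n=\frac1m\sum_v d_v(d_v-1),\qquad \nu=\frac1\lambda\sum_r r(r-1)p_r .
\]
The sequence $\nu_n$ is bounded, and $\liminf\nu_n\ge\nu\ge2$ by Fatou's lemma.

We quote a single result about random graphs, due to Janson \cite{Jan09}: if $m\to\infty$ and $\sum_v d_v^2=O(m)$, then $\liminf\PP(G_n^*\text{ is simple})>0$. Under Condition~\ref{cond}, whatever holds w.h.p.\ for the weighted $G_n^*$ therefore holds w.h.p.\ for the weighted $G_n$.

\subsection{Weighted flooding time and diameter.}

Our first statement is the main theorem of \cite{ADL}, with its exact range of validity.

\begin{theorem}\label{th:main}
Assume Condition~\ref{cond}. If $\nu_n\to\nu$, then
\begin{equation}\label{eq:main}
\frac{\diam_w(G_n)}{\log n}\pto\frac1{\nu-1}+\frac2{\dmin},\qquad
\frac{\flood_w(G_n)}{\log n}\pto\frac1{\nu-1}+\frac1{\dmin}.
\end{equation}
If $\nu_n\not\to\nu$, the two constants are still asymptotic upper bounds in probability, but both convergence statements are false.
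\end{theorem}

In \cite{ADL}, \eqref{eq:main} is asserted under Condition~\ref{cond} alone. The convergence $\nu_n\to\nu$ is used tacitly in Appendix~A.3 there, where the mean of the dominating degree law is treated as tending to $\nu$. It does follow from the assumption $\sum_v d_v^{2+\eps}=O(n)$ made in \cite{AL,MS}, so those papers are not affected.

We deduce Theorem~\ref{th:main} from a result that needs nothing beyond Condition~\ref{cond}. Define
\begin{equation}\label{eq:g}
g_n(z)=\frac1m\sum_v d_v\,(1+z+\dots+z^{d_v-3}),\qquad
\gamma_n=2\int_0^{1/2}\frac{dx}{g_n(1-n^{-x})}.
\end{equation}
On $[0,1]$ the function $g_n$ is nondecreasing, with $g_n(0)=1$ and $g_n(1)=\nu_n-1$. Hence $1/(\nu_n-1)\le\gamma_n\le1$.

\begin{theorem}\label{th:general}
Under Condition~\ref{cond}, $G_n$ is connected w.h.p., and
\[
\frac{\diam_w(G_n)}{\log n}-\gamma_n\pto\frac2{\dmin},\qquad
\frac{\flood_w(G_n)}{\log n}-\gamma_n\pto\frac1{\dmin}.
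\]
\end{theorem}

To see that the second case of Theorem~\ref{th:main} occurs, give degree $2\lfloor n^{1/4}\rfloor$ to $\lfloor\sqrt n\rfloor$ vertices and degree $4$ to all others. Condition~\ref{cond} holds with $p_4=1$ and $\nu=3$, while $\nu_n\to4$. Here $g_n(1-n^{-x})$ tends to $2$ for $0<x<1/4$ and to $3$ for $x>1/4$, which reflects that a ball speeds up once it is large enough to find the vertices of high degree. Thus $\gamma_n\to5/12$, and the two limits are $11/12$ and $2/3$, where \eqref{eq:main} would give $1$ and $3/4$.

\section{Broadcasting in random regular graphs}\label{se:broadcast}

In the asynchronous push model, every node has an independent Poisson clock of rate one. When the clock of an informed node rings, that node sends the message to a uniformly chosen neighbor. Let $\mathrm{ABT}(G)$ be the time needed to inform all of $G$ from a uniform source. For $r$-regular graphs $\nu_n=\nu=r-1$, so the application given by Amini, Draief and Lelarge holds as they stated it.

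\begin{corollary}[\cite{ADL}]\label{co:abt}
Fix $r\ge3$ and let $G_n$ be a uniform $r$-regular graph on $n$ vertices. Then
\[
\frac{\mathrm{ABT}(G_n)}{\log n}\pto\frac{2(r-1)}{r-2}.
\]
\end{corollary}

A comparison with the synchronous protocol can be found in \cite[Section 3]{ADL}.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:general}}\label{se:proof}

Sections~\ref{se:explore} and~\ref{se:drift} set up the exploration and compute the drift. Sections~\ref{se:upper} and~\ref{se:lower} prove the two halves of Theorem~\ref{th:general}, and Section~\ref{se:gamma} evaluates $\gamma_n$. We assume Condition~\ref{cond}, take $n$ large, and write
\[
g=g_n,\qquad N=\lceil\sqrt n\,\log n\rceil .
\]
Unless stated otherwise we work in $G_n^*$.

\subsection{The exploration process.}\label{se:explore}

View each edge $e$ as a segment of length $w_e$, and let a liquid spread at unit speed from one or two source vertices. At time $t$ the \emph{wet} points are those within distance $t$ of a source, and the others are \emph{dry}. A \emph{step} occurs when an edge becomes entirely wet, and only then is the pairing of its two half-edges revealed. The \emph{history} consists of the revealed pairs and the times of the steps. A half-edge is \emph{free} if its partner has not been revealed, and \emph{active} if it is free and its vertex is wet. Let $A_t$ be the number of active half-edges at time $t$, and $k_t$ the number of steps up to time $t$.

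\begin{lemma}\label{le:explore}
At time $0$ and after each step, the following holds given the history. The free half-edges are uniformly matched, and given this matching, the dry lengths of the edges they form are i.i.d.\ $\Exp(1)$. If $A\ge1$ half-edges are active, the next step comes after an $\Exp(A)$ time and, independently of this time, pairs a uniform active half-edge with a uniform other free half-edge.
\end{lemma}

\begin{proof}
The first assertion is true at time $0$. Assume it at the current step, and condition also on the matching. An edge with $j\in\{0,1,2\}$ active halves loses dry length at speed $j$, so it is completed at rate $j$. These rates sum to $A$, whatever the matching is. So after an $\Exp(A)$ time the edge of an independent uniform active half-edge is completed, and by memorylessness the other dry lengths are again i.i.d.\ $\Exp(1)$. The waiting time and the chosen half-edge are independent of the matching. Hence the partner is uniform, and the rest of the matching stays uniform.
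\end{proof}

Thus the set of revealed pairs is a finite Markov chain. Call a step a \emph{collision} if it pairs two active half-edges. When $A_t=A$ and $k_t=k$, steps occur at rate $A$, and the next one changes $A$ by
\begin{equation}\label{eq:xi}
\xi=\begin{cases}
d_v-2\ \ (\ge1)&\text{with probability }\dfrac{d_v}{m-2k-1},\text{ for each dry vertex }v,\\[2ex]
-2&\text{with probability }\dfrac{A-1}{m-2k-1}\quad\text{(a collision).}
\end{cases}
\end{equation}
Since $m\ge3n$, the collision probability is at most $A/n$ as long as $k<4N$. Note also that the degrees of the wet vertices sum to $A+2k$.

\subsection{The drift computation.}\label{se:drift}

For a constant $c>0$, let $z=z(t)\in(0,1)$ solve
\begin{equation}\label{eq:ode}
z'=c\,z(1-z)g(z),\qquad\text{and put}\quad Z_t=z(t)^{A_t}.
\end{equation}

\begin{lemma}\label{le:drift}
Let $\sigma$ be a bounded stopping time such that $A_t<N$ and $k_t<4N$ for all $t<\sigma$. Then $\EE Z_\sigma=Z_0+\EE\int_0^\sigma D_t\,dt$, where for $t<\sigma$
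\begin{equation}\label{eq:drift}
D_t=A_tZ_t\,(1-z)g(z)\left[c-1+o(1)+O\!\left(\frac{A_t}{nz^2}\right)\right].
\end{equation}
The error terms are uniform in $z$, in the sources and in the state of the exploration.
\end{lemma}

\begin{proof}
Dynkin's formula for a finite Markov chain gives the identity, with
\[
D_t=A_tZ_t\left(\frac{z'}{z}-\EE\big[1-z^{\xi}\big]\right),
\]
where the expectation is over $\xi$ in the current state, and $D_t=0$ if $A_t=0$. By \eqref{eq:xi} and \eqref{eq:g},
\[
(m-2k-1)\,\frac{\EE[1-z^\xi]}{1-z}
=m\,g(z)-\sum_{v\text{ wet}}d_v(1+z+\dots+z^{d_v-3})-(A-1)\frac{1+z}{z^2}.
\]
The sum over wet vertices is at most $(A+2k)\Delta_n\le9N\Delta_n=o(m)$, by Condition~\ref{cond}(iv). Since $m-2k-1=(1-o(1))m$ and $g\ge1$, we obtain
\[
\EE[1-z^\xi]=(1-z)g(z)\left[1+o(1)+O\!\left(\frac{A}{nz^2}\right)\right].
\]
Together with $z'/z=c(1-z)g(z)$, this is \eqref{eq:drift}.
\end{proof}

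The solution of \eqref{eq:ode} climbs from $z_0$ to $z_1$ in time $I(z_0,z_1)/c$, where
\[
I(z_0,z_1)=\int_{z_0}^{z_1}\left(\frac1z+\frac1{1-z}\right)\frac{dz}{g(z)} .
\]
The two terms in Theorem~\ref{th:general} come from the two ends of this integral:
\begin{align}
I(z_0,\tfrac12)&\le\log(1/z_0)&&\text{if } z_0\le\tfrac12,\label{eq:I0}\\
I(z_0,z_1)&=\big(\tfrac12\gamma_n+o(1)\big)\log n&&\text{if } z_0\ge\tfrac12,\ \ 1-z_0=n^{-o(1)},\ \ 1-z_1=n^{-1/2+o(1)}.\label{eq:I1}
\end{align}
Both follow from $g\ge1$. For \eqref{eq:I0}, drop $g$ and integrate. In \eqref{eq:I1} the term $1/z$ contributes at most $\log2$, and the substitution $z=1-n^{-x}$ turns the other term into $\log n\int_{o(1)}^{1/2+o(1)}dx/g(1-n^{-x})$.

\subsection{Proof of the upper bound.}\label{se:upper}

Let $T_a$ be the first time at which the exploration from the single source $a$ has $A_t\ge N$, with $T_a=\infty$ if this never happens. The first proposition, proved in Section~\ref{ap:grow}, comes from Lemma~\ref{le:drift} with $c<1$.

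\begin{proposition}\label{pr:grow}
Fix $\alpha\in(0,2/5]$ and $\eps>0$. Uniformly in $a$,
\[
\PP\Big(T_a>\big(\tfrac12\gamma_n+\alpha+\eps\big)\log n\Big)\le4n^{-\alpha\dmin}+o(1/n).
\]
\end{proposition}

The second, proved in Section~\ref{ap:meet}, is the birthday argument of \cite{DKLP,ADL}.

\begin{proposition}\label{pr:meet}
W.h.p., $\dist_w(a,b)\le T_a+T_b+1$ for all vertices $a$ and $b$.
\end{proposition}

Let $0<\eps\le1/15$. Proposition~\ref{pr:grow} with $\alpha=1/\dmin+\eps$ and a union bound show that w.h.p.
\[
\max_b T_b\le\big(\tfrac12\gamma_n+1/\dmin+2\eps\big)\log n .
\]
With $\alpha=\eps$ it shows that a uniform vertex $a$ has $T_a\le(\frac12\gamma_n+2\eps)\log n$ w.h.p. By Proposition~\ref{pr:meet} and Section~\ref{se:conf}, w.h.p.
\[
\frac{\diam_w(G_n)}{\log n}\le\gamma_n+\frac2{\dmin}+5\eps,\qquad
\frac{\flood_w(G_n)}{\log n}\le\gamma_n+\frac1{\dmin}+5\eps .
\]
In particular, $G_n$ is connected w.h.p.

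\subsection{Proof of the lower bound.}\label{se:lower}

Lemma~\ref{le:drift} with $c>1$ gives a lower bound on typical distances, proved in Section~\ref{ap:far}.

\begin{proposition}\label{pr:far}
Fix $\eps>0$. Uniformly over distinct vertices $a,b$ of degree at most $\log n$,
\[
\PP\big(\dist_w(a,b)\le(\gamma_n-\eps)\log n\big)=o(1).
\]
\end{proposition}

To pass from typical to extreme distances, fix $0<\eps<1/\dmin$ and put $s=(1/\dmin-\eps)\log n$. Let $U$ be the set of vertices of degree $\dmin$. For $u\in U$, let $w^u$ be obtained from $w$ by adding $s$ to the weight of every edge at $u$.

\begin{lemma}\label{le:shift}
Fix a simple graph with degrees $(d_v)_1^n$, and let $u$ be uniform in $U$ and independent of $w$. The total variation distance between the laws of $w^u$ and $w$ is $o(1)$, uniformly in the graph.
\end{lemma}

\begin{proof}
Let $Y$ count the vertices of $U$ all of whose edges have weight above $s$. Then $\EE Y=|U|e^{-s\dmin}\to\infty$, because $p_{\dmin}>0$. The law of $s+\Exp(1)$ has density $e^s\mathbf 1_{(s,\infty)}$ with respect to $\Exp(1)$. Averaging over $u$, the law of $w^u$ therefore has density $Y/\EE Y$ with respect to that of $w$. The indicators of two distinct nonadjacent vertices in the sum $Y$ are independent, so $\Var Y\le(\dmin+1)\EE Y$. Hence
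\[
\EE\left|\frac{Y}{\EE Y}-1\right|\le\sqrt{\frac{\dmin+1}{\EE Y}}\longrightarrow0.\qedhere
\]
\end{proof}

Now work in $G_n$. Choose $a$ uniformly in $V$ and $u,v$ uniformly in $U$, independently of each other and of $(G_n,w)$. W.h.p.\ these three vertices are distinct, and $d_a\le\log n$ by Markov's inequality. So by Proposition~\ref{pr:far} and Section~\ref{se:conf}, both $\dist_w(a,u)$ and $\dist_w(u,v)$ exceed $(\gamma_n-\eps)\log n$ w.h.p. Put $w'=w^u$ and $w''=(w^u)^v$. A path uses an edge at each of its endpoints, so w.h.p.
\[
\dist_{w'}(a,u)\ge(\gamma_n-\eps)\log n+s,\qquad
\dist_{w''}(u,v)\ge(\gamma_n-\eps)\log n+2s .
\]
By Lemma~\ref{le:shift}, the law of $(G_n,a,w')$ is within $o(1)$ of that of $(G_n,a,w)$ in total variation. Applying the same random shift to two laws cannot increase their distance, so by the triangle inequality the same holds for $(G_n,a,w'')$. Consequently, w.h.p.
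\[
\frac{\flood_w(G_n)}{\log n}\ge\gamma_n+\frac1{\dmin}-2\eps,\qquad
\frac{\diam_w(G_n)}{\log n}\ge\gamma_n+\frac2{\dmin}-3\eps .
\]
This proves Theorem~\ref{th:general}.\qed

\subsection{Proof of Theorem~\ref{th:main}.}\label{se:gamma}

By Theorem~\ref{th:general}, it suffices to show that $\limsup\gamma_n\le1/(\nu-1)$, and that $\gamma_n\to1/(\nu-1)$ if and only if $\nu_n\to\nu$. For fixed $x>0$, grouping the vertices in \eqref{eq:g} by degree and applying Fatou's lemma gives
\[
\liminf_n g_n(1-n^{-x})\ge\frac1\lambda\sum_r r(r-2)p_r=\nu-1 .
\]
As $1/g_n\le1$, it follows that $\limsup\gamma_n\le1/(\nu-1)$. If $\nu_n\to\nu$, the bound $\gamma_n\ge1/(\nu_n-1)$ then yields $\gamma_n\to1/(\nu-1)$.

Otherwise $\nu_n\to\nu'>\nu$ along a subsequence. We may take $\tau<1/2$ in Condition~\ref{cond}(iv). For $x>1/2-\tau$, along this subsequence,
\[
g_n(1-n^{-x})\ge(1-n^{-x})^{\Delta_n}(\nu_n-1)\longrightarrow\nu'-1 .
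\]
Along it we therefore have
\[
\limsup\gamma_n\le\frac{1-2\tau}{\nu-1}+\frac{2\tau}{\nu'-1}<\frac1{\nu-1},
\]
as required.\qed

\subsection{Proof of Corollary~\ref{co:abt}.}

We use the reduction of \cite{ADL}. In an $r$-regular graph, each edge from an informed to an uninformed node transmits at rate $1/r$, independently of the others. By memorylessness, the informed set is the same Markov chain as the ball around the source for the weights $rw_e$. So $\mathrm{ABT}(G_n)$ has the law of $r\flood_w(G_n)$, and Theorem~\ref{th:main} gives the limit $r\big(\frac1{r-2}+\frac1r\big)=\frac{2(r-1)}{r-2}$.\qed

\begin{thebibliography}{99}

\bibitem{ADJ}
D.~Ahlberg, M.~Deijfen and S.~Janson.
Competing first passage percolation on random graphs with finite variance degrees.
\emph{Random Structures Algorithms} 55 (2019). arXiv:1711.02902.

\bibitem{ADL}
H.~Amini, M.~Draief and M.~Lelarge.
Flooding in weighted random graphs.
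arXiv:1011.5994, November 2010. All our references are to this version.

\bibitem{AL}
H.~Amini and M.~Lelarge.
The diameter of weighted random graphs.
\emph{Ann. Appl. Probab.} 25 (2015), 1686--1727.

\bibitem{AN}
K.~B. Athreya and P.~E. Ney.
\emph{Branching Processes}. Springer, 1972.

\bibitem{BHH10}
S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra.
First passage percolation on random graphs with finite mean degrees.
\emph{Ann. Appl. Probab.} 20 (2010). arXiv:0903.5136.

\bibitem{BHH17}
S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra.
Universality for first passage percolation on sparse random graphs.
\emph{Ann. Probab.} 45 (2017). arXiv:1210.6839.

\bibitem{DH}
M.~Deijfen and R.~van der Hofstad.
The winner takes it all.
\emph{Ann. Appl. Probab.} 26 (2016). arXiv:1306.6467.

\bibitem{DKLP}
J.~Ding, J.~H. Kim, E.~Lubetzky and Y.~Peres.
Diameters in supercritical random graphs via first passage percolation.
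\emph{Combin. Probab. Comput.} 19 (2010). arXiv:0906.1840.

\bibitem{Jan99}
S.~Janson.
One, two and three times $\log n/n$ for paths in a complete graph with random weights.
\emph{Combin. Probab. Comput.} 8 (1999), 347--361.

\bibitem{Jan09}
S.~Janson.
The probability that a random multigraph is simple.
\emph{Combin. Probab. Comput.} 18 (2009), 205--225.

\bibitem{MS}
T.~Mountford and J.~Saliba.
Flooding and diameter in general weighted random graphs.
\emph{J. Appl. Probab.} 57 (2020). arXiv:1909.04563.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{pr:grow}.}\label{ap:grow}

Explore from $a$. In \eqref{eq:ode} take $c=1/(1+\eps)$ and $z(0)=n^{-\alpha}$, and let $t_*$ be the time at which $z$ reaches $1-1/N$. By \eqref{eq:I0} and \eqref{eq:I1}, and since $\frac12\gamma_n+\alpha\le\frac9{10}$,
\[
t_*\le(1+\eps)\big(\tfrac12\gamma_n+\alpha+o(1)\big)\log n\le\big(\tfrac12\gamma_n+\alpha+\eps\big)\log n .
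\]
Let $\sigma$ be the minimum of $t_*$, $T_a$ and the time of step number $4N$. Lemma~\ref{le:drift} applies to $\sigma$.

We claim that $D_t\le n^{-2}$ for $t<\sigma$. Because $\alpha\le2/5$, we have $z^2(1-z)\ge\frac12n^{-4/5}$ on $[0,t_*]$. If $A_t(1-z)\le\log^2n$, then $A_t/(nz^2)\le2n^{-1/5}\log^2n=o(1)$, so the bracket in \eqref{eq:drift} is negative. If not, then $Z_t\le e^{-A_t(1-z)}\le e^{-\log^2n}$, while the product of the other factors in \eqref{eq:drift} is $O(N^2)$. This proves the claim, and hence
\[
\EE Z_\sigma\le n^{-\alpha\dmin}+t_*n^{-2}.
\]
On the event $\{\sigma=t_*<T_a\}$ we have $Z_\sigma\ge(1-1/N)^N\ge1/4$. By Markov's inequality this event has probability at most $4n^{-\alpha\dmin}+o(1/n)$.

The only other way to have $T_a>t_*$ is that $A$ stays below $N$ through $4N$ steps. A collision lowers $A$ by $2$ and every other step raises it by at least $1$, so at least $N$ of these steps must be collisions. Each is a collision with conditional probability at most $N/n$. This possibility therefore has probability at most
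\[
\binom{4N}{N}\Big(\frac Nn\Big)^N\le\Big(\frac{16N}n\Big)^N=o(1/n),
\]
and the proposition follows.\qed

\subsection{Proof of Proposition~\ref{pr:meet}.}\label{ap:meet}

Fix $a\ne b$, and let $\mathcal B$ be the event that $T_a+T_b+1<\dist_w(a,b)$. Explore from $a$ until time $T_a$, and then freeze the liquid: its active half-edges stay free but cease to be active. Next explore from $b$ until there are at least $N$ active half-edges. Abandon the procedure if the two liquids touch (in particular, if $b$ is already wet), or if either run never reaches $N$. Until the liquids touch, the second run coincides with the exploration from $b$ alone. On $\mathcal B$ the times $T_a,T_b$ are finite and the balls with these radii around $a$ and $b$ are disjoint, so the procedure is not abandoned.

Condition on a history in which it is not abandoned. We then have disjoint sets $H_a$ and $H_b$, the frozen and the active half-edges, each of size at least $N$. The proof of Lemma~\ref{le:explore} uses only that the history determines which half-edges are active. So the free half-edges are still uniformly matched, with i.i.d.\ $\Exp(1)$ dry lengths. An edge between $H_a$ and $H_b$ with dry length at most $1$ gives a path from $a$ to $b$ of weight at most $T_a+T_b+1$, and thus rules out $\mathcal B$.

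Take a still unpaired half-edge of $H_a$, reveal its partner and the dry length of their edge, and repeat. Each trial uses at most two elements of $H_a$ and at most one of $H_b$. We can thus make $\lceil N/2\rceil$ trials, and before each of them at least $N/2$ elements of $H_b$ are unpaired. Each trial finds an edge as above with conditional probability at least $(1-e^{-1})N/(2m)\ge N/(4m)$. Since $m=O(n)$,
\[
\PP(\mathcal B)\le\exp\big(-N^2/(8m)\big)=o(n^{-2}).
\]
Summing over the pairs $a,b$ gives the result.\qed

\subsection{Proof of Proposition~\ref{pr:far}.}\label{ap:far}

Explore from the two sources $a$ and $b$ simultaneously. If $\dist_w(a,b)<\infty$, the midpoint of a shortest path between them is almost surely interior to an edge. That edge is wetted from both ends and is completed at time $\frac12\dist_w(a,b)$, which is thus the time of a collision. So it suffices to show that w.h.p.\ no collision occurs up to time $\frac12(\gamma_n-\eps)\log n$.

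Put $K=\sqrt n/\log n$. In \eqref{eq:ode} take $c=1+\eps/2$ and $z(0)=1-1/\log^2n$, and let $t_*$ be the time at which $z$ reaches $1-1/K$. By \eqref{eq:I1}, and since $\gamma_n\le1$,
\[
t_*=\frac{\frac12\gamma_n+o(1)}{1+\eps/2}\,\log n\ge\tfrac12(\gamma_n-\eps)\log n .
\]
Let $\sigma$ be the minimum of $t_*$, the time of the first collision, and the first time at which $A_t\ge K$. Every step before $\sigma$ raises $A$, so $k_t+1\le A_t<K$ for $t<\sigma$. Hence there are at most $K$ steps in $[0,\sigma]$, each of which is a collision with conditional probability at most $K/n$. The probability of a collision in $[0,\sigma]$ is therefore at most $K^2/n=o(1)$.

Lemma~\ref{le:drift} applies to $\sigma$. As $z\ge1/2$ and $A_t<K$, the bracket in \eqref{eq:drift} equals $\eps/2+o(1)$ and is positive. Thus
\[
\EE[1-Z_\sigma]\le1-Z_0\le\frac{d_a+d_b}{\log^2n}\le\frac2{\log n}.
\]
If $A_\sigma\ge K$, then $Z_\sigma\le(1-1/K)^K\le1/e$, so $\PP(A_\sigma\ge K)=o(1)$ by Markov's inequality. We conclude that w.h.p.\ $\sigma=t_*$ and there is no collision in $[0,t_*]$.\qed

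\end{document}
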